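\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\cost}{cost}
\DeclareRobustCommand{\rulename}[1]{\textnormal{\textsc{#1}}}
\DeclareRobustCommand{\protocolname}{\rulename{VetoSearch}}

\title{Veto Search: A Simpler Proof of the Tradeoff among\\
Rounds, Communication, and Metric Distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In metric voting, $n$ voters rank $m$ candidates by hidden distances, and the aim is to elect a candidate whose total distance to the voters is nearly minimal.
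Chen, Cheng, and Wang showed that, for every $r\ge2$, distortion $2r-1$ can be achieved deterministically with $r$ rounds and $O(n\log m+ns^{1/(r-1)}\log s)$ bits, where $s=\min\{n,m\}$.
Their proof arranges the voters in a tree and holds a separate election at each internal node.

We give a simpler proof, in which the voters are never divided.
Our protocol, \protocolname{}, is a multiway search: cut the remaining candidates into blocks, elect one block, and repeat.
The distortion bound follows by iterating one inequality, which is the usual analysis of \rulename{PluralityVeto} with blocks in place of candidates.
When $m\le n$, the same proof needs only $r-1$ rounds.
\end{abstract}

\section{Introduction}

Can voters find a good candidate by a plain search through the list of candidates?
We ask this in the metric distortion model~\cite{ABEPS18}, in which each voter prefers nearer candidates to farther ones, but the distances themselves are hidden.
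A rule has \emph{distortion} at most $\alpha$ if the total distance from the voters to its winner is always within a factor $\alpha$ of the best possible.

With full rankings, the best deterministic distortion is $3$~\cite{ABEPS18,GHS20}, and the rule \rulename{PluralityVeto} of Kizilkaya and Kempe~\cite{KK22} attains it.
Full rankings, however, take $\Theta(m\log m)$ bits per voter.
Chen, Cheng, and Wang~\cite{CCW26} showed that a few rounds of interaction reduce this sharply, at a modest price in distortion.
We give a simpler, self-contained proof of their main theorem.

\begin{theorem}[Chen, Cheng, and Wang~\cite{CCW26}]
\label{thm:main}
Consider elections with $n$ voters and $m$ candidates, and put $s=\min\{n,m\}$.
For each integer $r\ge2$, some deterministic protocol with at most $r$ rounds has distortion at most $2r-1$ and communicates $O\!\left(n\log m+ns^{1/(r-1)}\log s\right)$ bits in total.
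\end{theorem}

Our protocol, \protocolname{}, starts from the set of all voters' favorites.
It cuts this set into about $s^{1/(r-1)}$ blocks, asks each voter to rank the blocks by their best members, elects a block by \rulename{PluralityVeto}, and continues inside that block.

For the analysis, let the cost of a set of candidates be the total distance from the voters to their nearest members of the set, and let $o$ be an optimal candidate.
The initial set costs at most $\cost(o)$.
If the block $A'$ is elected from the set $A$, then
\[
\cost(A')\le\cost(A)+2\cost(o).
\]
After at most $r-1$ steps a single candidate is left, and it costs at most $(2r-1)\cost(o)$.

For singleton blocks, this is Inequality~(1) of~\cite{CCW26}, which also occurs in work of Kizilkaya, Aggarwal, and Micha~\cite{KAM26}.
In that form it turns a set into a single candidate, so nothing is left for a second step.
Chen, Cheng, and Wang obtain a new set by collecting the winners of several disjoint electorates.
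This requires a grouping of the voters, a tree of sub-elections, and a second estimate, proved inductively at each node, that bounds the cost of the collected set through the costs at the children.
Our observation is that the inequality still holds when the \emph{winner} is a set.
It can then be applied to its own output, and the groups, the tree, and the second estimate all become unnecessary.
What remains is the pairing argument that gives \rulename{PluralityVeto} distortion $3$.
Any proof needs an ingredient of that strength, since the case $r=2$ already yields a deterministic rule of distortion $3$.

\subsection{Related Work}

\paragraph{Deterministic metric distortion.}
The lower bound of $3$ is due to Anshelevich et al.~\cite{ABEPS18}.
Gkatzelis, Halpern, and Shah~\cite{GHS20} attained it by summing the triangle inequality over a perfect matching between voters, building on the matching conditions of Munagala and Wang~\cite{MW19} and Kempe~\cite{Kem20a}.
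Kizilkaya and Kempe~\cite{KK22} showed that a veto process produces such a matching.
The veto process and the summation used below are taken from these works.

\paragraph{Communication and rounds.}
The closest work is~\cite{CCW26}, whose model we adopt and whose proof of Theorem~\ref{thm:main} is the only earlier one we know.
Kempe~\cite{Kem20b} gave distortion lower bounds for one-round mechanisms with short messages.
Anagnostides, Fotakis, and Patsilinakos~\cite{AFP22} showed that a knockout tournament has distortion $O(\log m)$.
Frank and Peters~\cite{FP26} obtained constant distortion from a plurality poll followed by an approval vote.

\paragraph{Voting over sets of candidates.}
Judging a set by its best member is a classical idea.
It underlies Farquharson's notion of sincere voting in procedures that repeatedly divide the possible outcomes~\cite{Far69}.
In metric voting, Caragiannis, Shah, and Voudouris~\cite{CSV22} studied a family of committee costs that includes ours.
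For other costs in that family, they ran single-winner rules with committees as the alternatives, and Kizilkaya and Kempe~\cite{KK22} did so with \rulename{PluralityVeto}.
Those papers compare the elected set with the best committee, whereas our benchmark is always a single candidate.

\section{Preliminaries}
\label{sec:prelim}

We write $V$ for the $n$ voters and $C$ for the $m$ candidates, each listed in a fixed public order.
Every voter privately holds a strict ranking of $C$.

\paragraph{Metric distortion.}
A metric $d$ on $V\cup C$ is \emph{consistent} with the rankings if $d(v,a)\le d(v,b)$ whenever $v$ ranks $a$ above $b$.
Distinct points may be at distance zero.
For a nonempty set $A\subseteq C$, define
\[
d(v,A):=\min_{a\in A}d(v,a),
\qquad
\cost(A):=\sum_{v\in V}d(v,A),
\]
and write $\cost(c)$ for $\cost(\{c\})$.
A protocol has distortion at most $\alpha$ if its winner $w$ satisfies $\cost(w)\le\alpha\cost(o)$ for all rankings, all consistent metrics, and all $o\in C$.

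\paragraph{Communication model.}
In one round, all voters post messages on a shared blackboard at the same time.
A message may depend on the sender's ranking and on everything posted in earlier rounds, and the final contents of the blackboard must determine the winner.
We count the rounds and the total number of bits posted.

\paragraph{Plurality Veto on blocks.}
Suppose that a set of candidates is partitioned into nonempty \emph{blocks}.
Voter $v$ ranks block $B$ above block $B'$ if $v$ prefers their favorite member of $B$ to their favorite member of $B'$.
This uses only ordinal information, and it implies $d(v,B)\le d(v,B')$ for every consistent metric.

\begin{definition}[\rulename{PluralityVeto}~\cite{KK22}, applied to blocks]
\label{def:pv}
Each voter puts one token on the block they rank first.
Then, in the public order, each voter removes one token from the block they rank last among those that still hold a token.
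The block from which the final token is removed wins.
\end{definition}

\section{The \protocolname{} Protocol}
\label{sec:protocol}

Let $q:=\lceil s^{1/(r-1)}\rceil$, and let $H$ be the least nonnegative integer with $q^H\ge s$.
Since $q^{r-1}\ge s$, we have $H\le r-1$.
Algorithm~\ref{alg:search} is a $q$-ary search with $H$ steps.

\begin{algorithm}[ht]
\caption{\protocolname{}}
\label{alg:search}
Each voter posts their favorite candidate, and $A_0$ is the set of candidates posted\;
\For{$t\gets1$ \KwTo $H$}{
    Cut $A_{t-1}$, in the public order, into blocks of size $q^{H-t}$ (the last may be smaller)\;
    Each voter posts their ranking of the blocks\;
    $A_t\gets$ the block that wins \rulename{PluralityVeto}\;
}
\Return the only candidate in $A_H$\;
\end{algorithm}

We have $1\le|A_t|\le q^{H-t}$ for every $t$: for $t=0$ because $|A_0|\le s$, and for $t\ge1$ because $A_t$ is a block.
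Hence each step has at most $q$ blocks, and $A_H$ is indeed a singleton.
For example, with $100$ distinct favorites, $s=100$, and $r=3$, the voters elect one of ten blocks of ten candidates, and then one member of that block.

\section{Analysis of the Protocol}
\label{sec:analysis}

Lemma~\ref{lem:distortion} bounds the distortion, and Lemma~\ref{lem:communication} counts the rounds and bits.
Together they prove Theorem~\ref{thm:main}.

\subsection{Metric Distortion}

\begin{lemma}
\label{lem:distortion}
For every consistent metric, every $o\in C$, and every $1\le t\le H$,
\[
\cost(A_t)\le\cost(A_{t-1})+2\cost(o).
\]
As a result, the distortion of \protocolname{} is at most $2r-1$.
\end{lemma}

\begin{proof}
Suppose that in step $t$, voter $v$ removes the token that voter $u$ put on block $B$.
Just before this removal, the winning block $A_t$ still holds a token, so $d(v,A_t)\le d(v,B)$.
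Since $u$ ranks $B$ first, $B$ contains a candidate at distance $d(u,A_{t-1})$ from $u$.
Going from $v$ to that candidate by way of $o$ and $u$ gives
\[
d(v,A_t)\le d(v,B)\le d(v,o)+d(o,u)+d(u,A_{t-1}).
\]
Sum this over the $n$ tokens.
Each voter appears once as $v$ and once as $u$, so the sum is the claimed inequality.

The set $A_0$ contains every voter's favorite, so $\cost(A_0)\le\cost(o)$.
The winner therefore has cost $\cost(A_H)\le(1+2H)\cost(o)\le(2r-1)\cost(o)$.
\end{proof}

\subsection{Round and Communication Complexity}

\begin{lemma}
\label{lem:communication}
\protocolname{} ends within $r$ rounds, and the voters post $O\!\left(n\log m+ns^{1/(r-1)}\log s\right)$ bits in total, with an implied constant independent of $r$.
\end{lemma}

\begin{proof}
The blocks and the outcome of each veto process can be computed from the blackboard.
Each step therefore takes one round, and there are $1+H\le r$ rounds in all.

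Posting the favorites takes $O(n\log m)$ bits.
If $s=1$, then $H=0$ and nothing else is posted.
Otherwise, each voter posts $H$ rankings of at most $q$ blocks, which takes $O(qH\log q)$ bits.
From $q^{H-1}<s$ and $q\le s$ we get $H\log q<2\log s$.
As $q\le2s^{1/(r-1)}$, these rankings take $O(s^{1/(r-1)}\log s)$ bits per voter.
\end{proof}

\begin{remark}[Saving a round]
The proofs use only two facts about $A_0$: it has at most $s$ members, and it contains every voter's favorite.
If $m\le n$, then $A_0=C$ has both properties, so the first round can be skipped.
In this case, the distortion and communication bounds of Theorem~\ref{thm:main} hold with at most $r-1$ rounds.
\end{remark}

\end{document}
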